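\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{iresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\proof}{\par\noindent\textit{Proof.}\,\,}
\newcommand{\proofof}[1]{\par\smallskip\noindent\textit{Proof of #1.}\,\,}
\newcommand{\eproof}{\hspace*{\fill}$\Box$\smallskip\par}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
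\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Coherent regular rings of prime characteristic:\\
integral closures and symbolic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Brian\c{c}on--Skoda theorem and the uniform comparison of symbolic and ordinary powers are extended, with their classical exponents, from noetherian to coherent regular rings of characteristic $p>0$. The weak dimension takes the place of the Krull dimension. If $R$ is coherent of weak dimension $d\geq 1$, then $\overline{I^{n+d-1}}\subseteq I^n$ for every ideal $I$. If $P\neq 0$ is any prime of a coherent regular domain and $R_P$ has weak dimension $h$, then $P^{(hn)}\subseteq P^n$; a corresponding statement holds for finitely generated ideals. The Brian\c{c}on--Skoda theorem does not extend in characteristic zero: there is a coherent $\mathbb{Q}$-algebra of weak dimension two for which no exponent works. Finally the containment $I^{d(q-1)+1}\subseteq I^{[q]}$ is proved for ideals with $\fdim R/I\leq d$, provided that $R$ is noetherian or has a flat Frobenius.
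\end{abstract}

\section*{Introduction}
Two of the main results on powers of ideals in a noetherian regular ring $R$ give bounds that depend only on a dimension:
\begin{itemize}
\item the Brian\c{c}on--Skoda theorem \cite{BS}, \cite{LS}: if $\dim R=d\geq 1$, then the integral closure of $I^{n+d-1}$ lies in $I^n$,
\item the theorem of Ein, Lazarsfeld and Smith \cite{ELS} and of Hochster and Huneke \cite{HH3}, completed in mixed characteristic in \cite{MS} and \cite{Mu1}: if the associated primes of $I$ have height at most $h\geq 1$, then the symbolic power $I^{(hn)}$ lies in $I^n$.
\end{itemize}
This article deals with the question whether these are theorems about regularity or about noetherian rings.

Regularity makes sense without chain conditions. Following Bertin \cite{Ber}, a ring is called regular if its finitely generated ideals have finite projective dimension. The notion is most useful for coherent rings, whose finitely generated ideals are finitely presented. Valuation domains, smooth algebras over them and perfections of noetherian regular rings are coherent and regular. The appropriate measure for the size of such a ring is the weak dimension $\wdim R$, the supremum of the flat dimensions of all $R$-modules. It agrees with the Krull dimension for noetherian regular rings but can be much smaller in general: a valuation domain of any rank has weak dimension at most one.

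Some of the noetherian theory is known to carry over. Coherent regular local rings are domains with greatest common divisors \cite{Gla}, and they are Cohen--Macaulay in the sense of Hamilton and Marley \cite{HM}. Valuation domains are derived splinters \cite{AD}. For regular algebras of finite presentation over a valuation domain Knaf \cite{Kna} computed the weak dimension, and Lyu \cite{Lyu} recently proved the direct summand theorem and versions of Kunz's theorem. To our knowledge the two containments above have remained open for coherent regular rings. We prove both in prime characteristic.

\begin{iresult}
\label{main BS}
Let $R$ be a coherent ring of characteristic $p>0$ and let $d\geq 1$. If $\wdim R\leq d$, then
\[
\overline{I^{n+d-1}}\subseteq I^n
\]
for every ideal $I\lhd R$ and every $n\geq 1$. If $R$ is only assumed to be regular, then $\overline{I^d}\subseteq I$ for every finitely generated ideal with $\pdim R/I\leq d$.
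\end{iresult}

To define symbolic powers let $\Ass (R/I)$ denote the set of weakly associated primes of $I$, that is of the primes minimal over an ideal $(I:x)$, $x\in R$. We put
\[
I^{(n)}:=\bigcap_{P\in\Ass (R/I)}(I^nR_P\cap R).
\]
For prime ideals and for noetherian rings this is the usual definition, and $I^{(1)}=I$ always holds.

\begin{iresult}
\label{main symbolic}
Let $R$ be a coherent regular domain of characteristic $p>0$, and let $I\lhd R$ be a prime ideal or a finitely generated ideal. Let $h\geq 1$ satisfy $\wdim R_P\leq h$ for all $P\in\Ass (R/I)$. Then
\[
I^{(hn+k_1+\cdots +k_n)}\subseteq I^{(k_1+1)}\cdots I^{(k_n+1)}
\]
for all $n\geq 1$ and $k_1,\ldots ,k_n\geq 0$. In particular $I^{(hn)}\subseteq I^n$.
\end{iresult}

The prime ideal need not be finitely generated. For a finitely generated ideal $0\neq I\neq R$ one can always take $h=\pdim R/I$. In the noetherian case the version with several $k_i$ is due to Johnson \cite{Joh}.

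Among noetherian rings, results of this kind pass from characteristic $p$ to characteristic zero. Among coherent rings they do not:

\begin{iresult}
\label{main zero}
There is a coherent domain $R\supseteq\mathbb{Q}$ with $\wdim R=2$ that contains, for every $m\geq 1$, a finitely generated ideal $I$ with $\overline{I^m}\not\subseteq I$.
\end{iresult}

Theorems \ref{main BS} and \ref{main zero} together decide the Brian\c{c}on--Skoda question for coherent regular rings containing a field. We do not decide the question on symbolic powers in characteristic zero, and we prove nothing about ideals containing a power of $p$ in mixed characteristic.

The known proofs in characteristic $p$ use the noetherian hypothesis at two points. First, they yield an exponent that depends on the number of generators of $I$. This is true of the closure versions in \cite{HH1} and \cite{HH2} and of the recent general theorem of Ma, McDonald, R.G.\ and Schwede \cite{MMRS}. The dimension enters afterwards through reductions of ideals, a tool that is not available for the weak dimension. We replace it by an argument with a free resolution of $R/I^n$ on a blow-up. Second, the tight closure proofs conclude $z\in\fa$ from the relations $cz^q\in\fa^{[q]}$, $c\neq 0$. This already fails in a valuation domain of rank two: if $t\neq 0$ is divisible by all powers of a non-unit $s$, take $\fa=(t)$, $c=t$ and $z=t/s$. We replace this step by a product formula for order ideals in a single finite extension, which needs only Nakayama's Lemma.

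A different method gives a sharp bound for Frobenius powers. It requires no coherence and also applies to singular noetherian rings.

\begin{iresult}
\label{main Frobenius}
Let $R$ be a ring of characteristic $p>0$ that is noetherian or has a flat Frobenius endomorphism. Every ideal $I\lhd R$ with $\fdim R/I\leq d$ satisfies
\[
I^{d(q-1)+1}\subseteq I^{[q]}\qquad\mbox{for all }q=p^e.
\]
\end{iresult}

For an ideal with $d$ generators this is the pigeonhole principle. In the theorem the number of generators is arbitrary.
\smallskip

\noindent
\textbf{Guide for the reader}

Section \ref{s:containment} collects the necessary facts on coherent regular rings and proves a general containment theorem, of which Theorem \ref{main BS} is essentially a special case.

Section \ref{s:symbolic} derives Theorem \ref{main symbolic} and makes the exponents explicit for algebras over Pr\"ufer domains.

The ring of Theorem \ref{main zero} is constructed in Section \ref{s:zero}. The appendix contains the proof of Theorem \ref{main Frobenius} and some of its consequences.
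\smallskip

\noindent
\textbf{Conventions:} Rings are commutative with unity. The integral closure of an ideal $I$ is written $\overline{I}$, and $\pdim$ and $\fdim$ denote projective and flat dimension. For a domain $R$ the \textbf{absolute integral closure} $R^+$ is the integral closure of $R$ in an algebraic closure of $\Frac R$; its formation commutes with localization. In characteristic $p$ the letter $q$ denotes a power $p^e$, the ideal $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$, and ${}^eR$ is the ring $R$ viewed as an $R$-algebra through $x\mapsto x^q$. We write $\Fr^e(M):=M\otimes_R{}^eR$, regarded as an $R$-module through the second factor. Thus $\Fr^e(R/I)=R/I^{[q]}$.

% ===================
\section{Integral closures}
\label{s:containment}
% ===================
The goal of this section is Theorem \ref{containment}, which treats integral closures and symbolic powers at the same time. Subsection \ref{ss:regular} recalls what we need about regularity. The theorem is stated in Subsection \ref{ss:main} and deduced there from two propositions, whose proofs occupy Subsections \ref{ss:covers} and \ref{ss:order}.

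\subsection{Coherent regular rings}
\label{ss:regular}
The following facts can be found in \cite{Gla}, Chapters 2 and 6. Over a coherent ring $R$ the finitely presented modules are closed under kernels, cokernels, $\Hom$ and $\Ext$. Their annihilators are finitely generated, and so is $(\fa :\fb)$ for finitely generated ideals $\fa,\fb$. A finitely presented module $M$ has a resolution by finite free modules, $\fdim M=\pdim M$ holds, and $\wdim R$ is the supremum of these numbers. If $R$ is \textbf{coherent regular}, then every finitely presented module has finite projective dimension, every localization of $R$ is coherent regular, and the local rings of $R$ are domains. A coherent ring of finite weak dimension is regular.

One half of Kunz's theorem holds in this setting, by the argument of Peskine and Szpiro \cite{PS}.

\begin{lemma}
\label{flat}
The Frobenius endomorphism of a coherent regular ring $R$ of characteristic $p$ is faithfully flat. In particular $(\fa :\fb)^{[q]}=(\fa^{[q]}:\fb^{[q]})$ if $\fb$ is finitely generated, and $z^q\in\fa^{[q]}$ implies $z\in\fa$.
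\end{lemma}
\proof
We may assume $R$ to be local. Consider a complex $0\to E_s\to\cdots\to E_0$ of finite free modules with differentials $\partial_i$, and let $r_i:=\sum_{j\geq i}(-1)^{j-i}\rank E_j$. Over any ring the complex is exact in positive degrees if and only if for all $i\geq 1$ the ideal of $r_i$-minors of $\partial_i$ has polynomial grade at least $i$ (\cite{Nor}, Ch.~6, or \cite{BH}, Thm.~9.1.6). The polynomial grade of an ideal depends only on its radical (\cite{Nor}, Ch.~5, Thm.~12), and $\Fr^1$ raises every minor to the $p$-th power. Hence $\Fr^1$ takes finite free resolutions to resolutions. So $\Tor_1^R(R/\fa,{}^1R)=0$ for all finitely generated $\fa$, and ${}^1R$ is flat. It is faithfully flat because Frobenius is the identity on $\Spec R$.
\eproof

\subsection{The containment theorem}
\label{ss:main}
For a set $\Sigma\subseteq\Spec R$ and an ideal $\fa\lhd R$ put
\[
\fa_\Sigma :=\bigcap_{P\in\Sigma}(\fa R_P\cap R).
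\]

\begin{theorem}
\label{containment}
Let $R$ be a coherent regular domain of characteristic $p$, let $h\geq 1$, and let $\Sigma\subseteq\Spec R$ be a quasi-compact set such that $\wdim R_P\leq h$ for all $P\in\Sigma$. Let $I\lhd R$ be any ideal, let $k_1,\ldots ,k_n\geq 0$ and put $m:=hn+k_1+\cdots +k_n$. If $u\in R$ is integral over $I^mR_P$ for every $P\in\Sigma$, then
\[
u\in (I^{k_1+1})_\Sigma\cdots (I^{k_n+1})_\Sigma .
\]
\end{theorem}

The proof has two steps. The first is a Brian\c{c}on--Skoda theorem in $R^+$ whose exponent is the length of a resolution. It holds over any domain.

\begin{proposition}
\label{plus}
Let $R$ be a domain of characteristic $p$, let $I\lhd R$ be finitely generated and let $n,d\geq 1$. Assume that each module $I^j/I^{j+1}$, $0\leq j<n$, has a resolution of length at most $d$ by finite free $R$-modules. Then every $v\in R^+$ integral over $I^{n+d-1}R^+$ lies in $I^nR^+$.
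\end{proposition}

The second step leads back from $R^+$ to $R$. For a module-finite $R$-subalgebra $S\subseteq R^+$ the \textbf{order ideal} of an element $v\in S$ is
\[
\tau_S(v):=\{\varphi (v)\mid\varphi\in\Hom_R(S,R)\}\lhd R.
\]
The definition gives
\begin{equation}
\label{order}
\tau_S(av)=a\,\tau_S(v)\ \mbox{ for }a\in R,\qquad
\tau_S(v)\subseteq\fa\ \mbox{ for }v\in\fa S.
\end{equation}

\begin{proposition}
\label{product}
Let $R$ be a coherent regular domain of characteristic $p$ and let $S\subseteq R^+$ be a module-finite $R$-subalgebra. Let $v_1,\ldots ,v_n\in S$ be elements each of which has a positive power in $R$. If $u:=v_1\cdots v_n$ lies in $R$, then
\[
u\in\tau_S(v_1)\cdots\tau_S(v_n).
\]
\end{proposition}

The case $n=1$ and (\ref{order}) show that
\begin{equation}
\label{contracted}
\fa R^+\cap R=\fa\qquad\mbox{for all }\fa\lhd R.
\end{equation}
We postpone the proofs of the two propositions and first draw the conclusions.

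\proofof{Theorem \ref{containment}}
Choose $v\in R^+$ with $v^m=u$ and put $v_i:=v^{h+k_i}$. Then $u=v_1\cdots v_n$ and $v_i^m=u^{h+k_i}\in R$.

Fix $P\in\Sigma$. There is a finitely generated ideal $J\subseteq IR_P$ such that $u$ is integral over $J^m$. Then $v_i^m$ is integral over $(J^{h+k_i})^m$, so $v_i$ is integral over $J^{h+k_i}R_P^+$. The modules $J^j/J^{j+1}$ are finitely presented over the coherent local ring $R_P$ and therefore have finite free resolutions of length at most $h$. Proposition \ref{plus} yields $v_i\in J^{k_i+1}R_P^+$. Hence there is $c_P\in R\setminus P$ with
\[
c_Pv_i\in I^{k_i+1}R^+,\qquad i=1,\ldots ,n.
\]

By quasi-compactness there are finitely many elements $c_1,\ldots ,c_s$ among the $c_P$ such that no prime of $\Sigma$ contains all of them. Choose a module-finite subalgebra $S\subseteq R^+$ containing $v$ such that $c_lv_i\in I^{k_i+1}S$ for all $l$ and $i$. By (\ref{order}) we get $c_l\tau_S(v_i)\subseteq I^{k_i+1}$ for all $l$, and thus $\tau_S(v_i)\subseteq (I^{k_i+1})_\Sigma$. Proposition \ref{product} finishes the proof.
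\eproof

\proofof{Theorem \ref{main BS}}
Both assertions can be checked in the local rings of $R$, so we may assume that $R$ is a local domain. The first assertion is Theorem \ref{containment} for $\Sigma=\Spec R$, $h=d$ and a single factor with $k_1=n-1$. The second follows from the case $n=1$ of Proposition \ref{plus} and from (\ref{contracted}).
\eproof

\subsection{Resolutions on a blow-up}
\label{ss:covers}
Lipman and Teissier \cite{LT} obtain the Brian\c{c}on--Skoda theorem from a Koszul complex on the blow-up of $I$, and \cite{MMRS} develops this approach in the derived category. We follow the same plan but use a resolution of $R/I^n$ in place of a complex built from generators. Free resolutions also govern the analytic theorem in \cite{ASS}. Only two features of the resolution will be used, its length and certain null-homotopies. Unlike exactness, both descend to a noetherian subring. There we can apply a theorem of Bhatt (\cite{Bha}, Thm.~1.5):
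\smallskip

\noindent
\textit{Let $A$ be a noetherian $\mathbb{F}_p$-algebra and $Y$ a proper $A$-scheme. There is a finite surjective morphism $Y'\to Y$ such that the induced map $\RG (Y,\cO_Y)\to\RG (Y',\cO_{Y'})$ becomes zero in the derived category $D(A)$ after truncation to cohomological degrees $\geq 1$.}

\proofof{Proposition \ref{plus}}
We may assume $0\neq I\neq R$. Write $I=(a_1,\ldots ,a_r)$ and $N:=n+d-1$.

\textbf{The complex.} Let $G^j$ be the given resolution of $I^j/I^{j+1}$. Each $a_k$ acts null-homotopically on $G^j$, since it annihilates the module being resolved. The horseshoe lemma provides a finite free resolution $(E,\partial)$ of $R/I^n$, concentrated in degrees $0,\ldots ,d$, and a degreewise split filtration by subcomplexes
\[
E=E^0\supseteq E^1\supseteq\cdots\supseteq E^n=0,\qquad E^j/E^{j+1}=G^j.
\]
Lift the augmentation to a map $\varepsilon :E_0\to R$ and choose $\xi\in E_0$ mapping to $1\in R/I^n$. Then
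\begin{equation}
\label{augmentation}
\varepsilon (\partial E_1)\subseteq I^n,\qquad\varepsilon (\xi)-1\in I^n.
\end{equation}

Fix bases adapted to the filtration. Let $A\subseteq R^+$ be a finitely generated $\mathbb{F}_p$-subalgebra that contains $v$, the $a_k$, and the matrix entries of $\partial$, $\varepsilon$, $\xi$ and the null-homotopies. Put $I_0:=(a_1,\ldots ,a_r)A$ and enlarge $A$ so that $v$ is integral over $I_0^N$. From now on $E$, $E^j$ and $G^j$ denote the complexes of free $A$-modules given by these matrices. They need not be exact, but $I_0$ still acts null-homotopically on each $G^j$.

Let $Y$ be the blow-up of $\Spec A$ along the product of $I_0$ and $J:=I_0^N+vA$. The scheme $Y$ is integral and birational over $A$, and the ideals $\cL:=I_0\cO_Y$ and $J\cO_Y$ are invertible. Integral dependence means $J^{l+1}=I_0^NJ^l$ for some $l$. Cancelling on $Y$ gives $J\cO_Y=\cL^N$, so
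\begin{equation}
\label{section}
v\in\Gamma (Y,\cL^N).
\end{equation}

Put $\cE^j:=E^j\otimes_A\cO_Y$ and $\cE:=\cE^0$, with the conventions $\cE^j=\cE$ for $j<0$, $\cE^j=0$ for $j>n$, and $G^j=0$ unless $0\leq j<n$. The homology sheaves $\cH_i(G^j\otimes\cO_Y)$ are annihilated by $\cL$. They vanish for $i\geq d$, because for $i=d$ we have a torsion subsheaf of a free sheaf on an integral scheme.
\smallskip

\textbf{Claim:} the multiplication map $\cL^N\otimes\cE\to\cE$ is zero in the derived category of $Y$.

We use Deligne's d\'ecalage of the filtration (\cite{Del}, 1.3.3). For $s\geq 0$ define subcomplexes $\cD^s\supseteq\cB^s\supseteq\cD^{s+1}$ of $\cE$ by
\[
\cD^s_i:=\{x\in\cE_i^{s-i}\mid\partial x\in\cE_{i-1}^{s-i+1}\},\qquad
\cB^s_i:=\cE_i^{s-i+1}+\partial\cE_{i+1}^{s-i}.
\]
We have $\cD^0=\cE$, $\cD^s=0$ for $s\geq n+d$, and
\begin{equation}
\label{layers}
\cD^s_i/\cB^s_i=\cH_i(G^{s-i}\otimes\cO_Y).
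\end{equation}
The complex $\cB^s/\cD^{s+1}$ is exact. Indeed, write a local section of $\cB^s_i$ as $x+\partial y$ with $x\in\cE_i^{s-i+1}$ and $y\in\cE_{i+1}^{s-i}\subseteq\cB^s_{i+1}$. If its boundary $\partial x$ lies in $\cD^{s+1}_{i-1}\subseteq\cE_{i-1}^{s-i+2}$, then $x\in\cD^{s+1}_i$, and the section is congruent to $\partial y$.

By (\ref{layers}) we have $\cL\cD^s\subseteq\cB^s$. The inclusion $\cD^{s+1}\subseteq\cB^s$ is a quasi-isomorphism, so in the derived category $\cL\otimes\cD^s\to\cD^s$ factors through $\cD^{s+1}$. As $\cL$ is invertible this can be iterated, and $\cL^N\otimes\cE\to\cE$ factors through $\cD^N$. For $s\geq N$ the sheaves (\ref{layers}) vanish, since then $i\geq d$ or $s-i\geq n$. Hence $\cD^N$ is exact, which proves the claim.
\smallskip

\textbf{Return to $R^+$.} By (\ref{section}) the morphism $\cO_Y\to\cE$ given by $v\xi$ factors through $\cL^N\otimes\cE\to\cE$. So $v\xi$ maps to zero in
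\begin{equation}
\label{hyper}
H^0(Y,\cE)=H_0\bigl(E\otimes_A\RG (Y,\cO_Y)\bigr).
\end{equation}
Choose $Y'$ as in Bhatt's theorem and put $B:=\Gamma (Y',\cO_{Y'})$. The map $\RG (Y,\cO_Y)\to\RG (Y',\cO_{Y'})$ factors in $D(A)$ through $B$. The $A$-algebra $B$ is finite and has a prime over $(0)$, so there is an $A$-algebra homomorphism $B\to R^+$. Therefore the inclusion of $A$ in $R^+$ factors in $D(A)$ as
\[
A\to\RG (Y,\cO_Y)\to R^+.
\]
The vanishing in (\ref{hyper}) now gives $v\xi\in\partial (E_1\otimes_AR^+)$. Applying $\varepsilon$ and using (\ref{augmentation}) we obtain $v\in I^nR^+$.
\eproof

\subsection{Order ideals in finite extensions}
\label{ss:order}
Over a noetherian ring, order ideals of roots are the ideals through which Blickle, Schwede and Tucker \cite{BST} describe test ideals. Proposition \ref{product} takes the place of the subadditivity theorems of \cite{DEL} and \cite{HY}. Extracting roots in a large algebra in order to bound symbolic powers is also the method of \cite{Mu2}. For $n=1$ and $v_1=1$ the proof below is a form of Hochster's Frobenius argument for the direct summand theorem \cite{Hoc}.

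In this subsection $R$ and $S$ are as in Proposition \ref{product}, and $\tau:=\tau_S$.

\begin{lemma}
\label{order Frobenius}
For $0\neq w\in S$ the ideal $\tau (w)$ is non-zero and finitely generated, and $\tau (w^q)\subseteq\tau (w)^{[q]}$.
\end{lemma}
\proof
The finitely generated torsion-free module $S$ embeds into a finite free $R$-module. Hence $\tau (w)\neq 0$. By coherence $S$ and $\Hom_R(S,R)$ are finitely presented, so $\tau (w)$ is finitely generated.

For $\varphi\in\Hom_R(S,R)$ the rule $s\otimes a\mapsto a\varphi (s^q)$ defines a linear form on $\Fr^e(S)$. Since $S$ is finitely presented and Frobenius is flat,
\[
\Hom_R(\Fr^e(S),R)=\Fr^e(\Hom_R(S,R)).
\]
Thus there are $b_l\in R$ and $\varphi_l\in\Hom_R(S,R)$ with $\varphi (s^q)=\sum_lb_l\varphi_l(s)^q$ for all $s\in S$. Take $s=w$.
\eproof

\proofof{Proposition \ref{product}}
We may assume $u\neq 0$. Choose a common exponent $m\geq 1$ with $v_i^m\in R$ and write $m=q_0m_0$, where $q_0$ is a power of $p$ and $m_0$ is prime to $p$. Choose a power $q>1$ of $p$ with $q\equiv 1$ modulo $m_0$. The elements $w_i:=v_i^{q_0}$ then satisfy $w_i^{q-1}\in R$. From (\ref{order}) and Lemma \ref{order Frobenius} we get
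\[
w_i^{q-1}\tau (w_i)=\tau (w_i^q)\subseteq\tau (w_i)^{[q]}.
\]
Put $w:=u^{q_0}=w_1\cdots w_n\in R$ and $\fa:=\tau (w_1)\cdots\tau (w_n)$. The product of these inclusions is
\[
w^{q-1}\fa\subseteq\fa^{[q]}.
\]
The ideal $\fb:=(\fa :w)$ is non-zero, and it is finitely generated by coherence. We have $w^q\fb\subseteq w^{q-1}\fa\subseteq\fa^{[q]}$, so Lemma \ref{flat} yields
\[
\fb\subseteq (\fa^{[q]}:w^q)=\fb^{[q]}\subseteq\fb^2.
\]
By Nakayama's Lemma a non-zero, finitely generated, idempotent ideal of a domain is the unit ideal. Hence $w\in\fa$. Lemma \ref{order Frobenius} now gives
\[
u^{q_0}\in\fa\subseteq\bigl(\tau (v_1)\cdots\tau (v_n)\bigr)^{[q_0]},
\]
and the assertion follows from Lemma \ref{flat}.
\eproof

% ===================
\section{Symbolic powers}
\label{s:symbolic}
% ===================
For a prime ideal Theorem \ref{main symbolic} is immediate from Theorem \ref{containment}. A finitely generated ideal, however, may have infinitely many weakly associated primes, and they need not form a quasi-compact set. In Subsection \ref{ss:fg} we enlarge this set without changing the symbolic powers or the bound $h$. Subsection \ref{ss:pruefer} specializes the results to algebras over a Pr\"ufer domain.

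\subsection{Finitely generated ideals}
\label{ss:fg}
\begin{lemma}
\label{associated}
Let $I$ be a finitely generated ideal of a coherent regular ring $R$.
\begin{enumerate}
\item A finitely generated ideal $\fc$ lies in some $P\in\Ass (R/I)$ if and only if $(I:\fc)\neq I$.
\item Every $P\in\Ass (R/I)$ satisfies $\wdim R_P=\pdim_{R_P}(R/I)_P\leq\pdim R/I$.
\end{enumerate}
\end{lemma}
\proof
Put $M:=R/I$. If $\fc$ annihilates an element $0\neq x\in M$, then it lies in every prime minimal over $\Ann x$. Conversely let $P$ be minimal over $\Ann x$ and let $\fc\subseteq P$. The image of $x$ in $M_P$ is non-zero and is annihilated by a power of $\fc$. Hence $\fc$ annihilates a non-zero element of $M_P$, that is $\Hom_R(R/\fc,M)_P\neq 0$. This proves the first assertion.

Let $L$ be a finitely presented $R_P$-module of projective dimension $s\geq 1$. The entries of the last matrix in a minimal free resolution of $L$ generate a finitely generated ideal inside $PR_P$. As just seen, this ideal annihilates a non-zero element of $M_P$. So $\Tor_s(L,M_P)\neq 0$ and $s\leq\pdim M_P$, which proves the second assertion.
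\eproof

\proofof{Theorem \ref{main symbolic}}
If $I$ is prime, apply Theorem \ref{containment} with $\Sigma=\{I\}$.

Let $I$ be finitely generated. Define $\Sigma$ as the set of primes that contain no finitely generated ideal $\fc$ with $(I:\fc)=I$. This set is an intersection of quasi-compact open subsets of $\Spec R$. It is therefore closed in the constructible topology, and in particular quasi-compact. Lemma \ref{associated} shows that $\Ass (R/I)\subseteq\Sigma$ and that
\smallskip

\noindent
$(\ast)$ \textit{a finitely generated ideal that lies in no prime of $\Ass (R/I)$ lies in no prime of $\Sigma$.}
\smallskip

\noindent
Applying $(\ast)$ to the ideals $(I^m:u)$, $u\in I^{(m)}$, gives $I^{(m)}=(I^m)_\Sigma$ for all $m$.

Next let $L$ be a finitely presented $R$-module and let $i>h$. The finitely presented module $\Ext^i_R(L,R)$ vanishes at every prime of $\Ass (R/I)$. By $(\ast)$, applied to its annihilator, it vanishes at every $P\in\Sigma$. Since $L_P$ has a finite minimal free resolution, $\pdim L_P\leq h$ follows. Every finitely presented $R_P$-module has the form $L_P$, so $\wdim R_P\leq h$ for all $P\in\Sigma$. Theorem \ref{containment} now applies.
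\eproof

\subsection{Algebras over a Pr\"ufer domain}
\label{ss:pruefer}
Let $D$ be a Pr\"ufer domain and let $A\supseteq D$ be a domain that is finitely generated over $D$. Then $A$ is flat over $D$ and coherent (\cite{Kna}, Subsection 1.4). For $P\in\Spec A$ let $\kappa$ be the residue field of $P\cap D$ and put
\[
h(P):=\left\{
\begin{array}{ll}
\dim (A_P\otimes_D\kappa)&\mbox{ if }P\cap D=0,\\
\dim (A_P\otimes_D\kappa)+1&\mbox{ otherwise.}
\end{array}
\right.
\]
Knaf proved that a regular localization $A_P$ has weak dimension $h(P)$ and that its maximal ideal contains a regular sequence of that length (\cite{Kna}, Theorems 1 and 3). The resulting exponents do not involve the Krull dimension of $D$, which may be infinite.

\begin{corollary}
Assume that $D$ has characteristic $p$ and that all local rings of $A$ are regular. Let $P\neq 0$ be a prime of $A$ and $h:=h(P)$. Then:
\begin{enumerate}
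\item $P^{(hn)}\subseteq P^n$ for all $n\geq 1$.
\item $\overline{I^{n+h-1}}\subseteq I^n$ for all ideals $I\lhd A_P$ and all $n\geq 1$.
\item $h$ is the least integer $m\geq 0$ such that $\overline{I^m}\subseteq I$ for all $I\lhd A_P$.
\end{enumerate}
\end{corollary}
\proof
The numbers $h(Q)$, $Q\in\Spec A$, exceed the number of algebra generators of $A$ by at most one. So $\wdim A$ is finite, and the first two assertions follow from Theorems \ref{main symbolic} and \ref{main BS}.

Let $t_1,\ldots ,t_h\in PA_P$ be a regular sequence. Put $J:=(t_1,\ldots ,t_h)$, $I:=(t_1^h,\ldots ,t_h^h)$ and $z:=(t_1\cdots t_h)^{h-1}$. From $z^h\in (I^{h-1})^h$ we get $z\in\overline{I^{h-1}}$. The associated graded ring of $J$ is the polynomial ring $(A_P/J)[T_1,\ldots ,T_h]$. The initial forms $T_i^h$ of the generators of $I$ are a regular sequence in it, so they generate the ideal of initial forms of $I$. This ideal does not contain $(T_1\cdots T_h)^{h-1}$. Hence $z\notin I$.
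\eproof

% ===================
\section{Characteristic zero}
\label{s:zero}
% ===================
We construct the ring of Theorem \ref{main zero} by adjoining a generic basis to the kernel of every matrix. The procedure resembles the construction of generic free resolutions in \cite{Bru}. The characteristic enters through the linear reductivity of $\GL_r$, which keeps the initial ring a direct summand at every stage.

\begin{lemma}
\label{step}
Let $A\supseteq\mathbb{Q}$ be a countable Krull domain and let $\varphi :A^a\to A^b$ be linear. There is a countable Krull domain $A'\supseteq A$ with the following properties:
\begin{enumerate}
\item $A$ is a direct summand of the $A$-module $A'$.
\item The kernel of $\varphi\otimes A'$ is finite free.
\item Every exact sequence $0\to A^i\to A^j\to A^k$ remains exact over $A'$.
\end{enumerate}
\end{lemma}
\proof
Let $K:=\Frac A$ and let $r$ be the rank of $\Ker\varphi$. If $r=0$ take $A'=A$. Otherwise let $P$ run through the primes of $A$ of height at most one. For each $P$ choose an $a\times r$ matrix $B_P$ whose columns form a basis of $(\Ker\varphi)_P$. We choose $B_0$ with entries in $A$. We take $B_P=B_0$ whenever $P$ does not contain a fixed non-zero $r$-minor of $B_0$, which is the case for almost all $P$.

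Let $g$ be an $r\times r$ matrix of indeterminates and $Z:=B_0g$. Then $Z=B_Pg_P$, where $g_P=\gamma_Pg$ with $\gamma_P\in\GL_r(K)$. Define
\[
C_P:=A_P[g_P,\det (g_P)^{-1}]\subseteq C_0=K[g,\det (g)^{-1}],\qquad A':=\bigcap_PC_P.
\]
For $P\neq 0$ the localization $V_P$ of $C_P$ at $PC_P$ is a discrete valuation ring and $C_P=C_0\cap V_P$. A non-zero element of $C_0$ is a unit in almost all $V_P$, because $g_P=g$ for almost all $P$. Since $C_0$ is a countable Krull domain, so is $A'$.

Let $\rho :C_0\to K$ be the Reynolds operator of $\GL_r$ on its coordinate ring. It is $K$-linear, satisfies $\rho (1)=1$, is defined over $\mathbb{Q}$, and is invariant under the substitutions $g\mapsto\gamma g$, $\gamma\in\GL_r(K)$. For $f\in\mathbb{Q}[g,\det (g)^{-1}]$ we thus have $\rho (f(g_P))=\rho (f(g))\in\mathbb{Q}$. It follows that $\rho (C_P)=A_P$ and $\rho (A')\subseteq\bigcap_PA_P=A$. This proves property 1.

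Consider a complex $0\to (A')^i\to (A')^j\to (A')^k$ that becomes exact over every $C_P$. A vector in the kernel of the last map has a unique preimage in $C_0^i$. This preimage lies in every $C_P^i$ and hence in $(A')^i$. So the complex is exact. Since each $C_P$ is flat over $A$, this proves property 3. It also proves property 2: the matrix $Z$ has entries in $A'$, and its columns form a basis of $\Ker (\varphi\otimes C_P)$ for every $P$.
\eproof

\proofof{Theorem \ref{main zero}}
Start with the factorial ring $A_0:=\mathbb{Q}[x_0,x_1,x_2,\ldots]$. Repeated use of Lemma \ref{step} gives a chain $A_0\subseteq A_1\subseteq\cdots$ of countable rings. By a diagonal enumeration we arrange that every matrix over every $A_i$ is treated at some later stage. Let $R$ be the union of the chain.

By properties 2 and 3 every matrix over $R$ has a finite free kernel. Hence $R$ is coherent and every finitely presented module has projective dimension at most two. Property 1 gives $\fa R\cap A_0=\fa$ for all $\fa\lhd A_0$. For $m\geq 1$ put
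\[
I:=(x_0^{m+1},\ldots ,x_m^{m+1})R,\qquad z:=(x_0\cdots x_m)^m.
\]
Then $z^{m+1}\in (I^m)^{m+1}$, so $z\in\overline{I^m}$. On the other hand $z\notin I$, as one sees by contracting to $A_0$. Finally, a domain of weak dimension at most one is a Pr\"ufer domain, and all its ideals are integrally closed. Thus $\wdim R=2$.
\eproof

% ===================
\section{Appendix: Frobenius powers}
\label{s:Frobenius}
% ===================
The Tate cohomology of a cyclic group acting on a $p$-th tensor power is a Frobenius twist. This fact underlies the Steenrod operations and Kaledin's work \cite{Kal}, and it has recently been applied to tensor powers of resolutions in \cite{TP}. We use it, in the form of the localized cohomology of an elementary abelian group, to bound annihilators.

\begin{theorem}
\label{annihilator}
Let $R$ be any ring of characteristic $p$ and $q=p^e>1$. Let $M$ be an $R$-module with $\fdim M\leq d$ and $\Tor_i^R(M,{}^eR)=0$ for $i>0$. Then $(\Ann M)^{d(q-1)+1}$ annihilates $\Fr^e(M)$.
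\end{theorem}
\proof
Let $G:=(\mathbb{Z}/p)^e$, and let $\epsilon\in H^*(G,\mathbb{F}_p)$ be the product of the Bocksteins of all non-zero classes in $H^1(G,\mathbb{F}_p)$. This class is not nilpotent, and it restricts to zero on every proper subgroup. For a bounded complex $X$ of $R[G]$-modules put
\[
\mathbb{H}(X):=H^*(G,X)[\epsilon^{-1}],\qquad\Lambda:=H^*(G,\mathbb{F}_p)[\epsilon^{-1}]\neq 0.
\]
The functor $\mathbb{H}$ is $R$-linear and cohomological, and on modules it commutes with filtered colimits. It vanishes on modules induced from proper subgroups, and transfers from proper subgroups become zero in it. A module $L$ with trivial action has $\mathbb{H}(L)=L\otimes_{\mathbb{F}_p}\Lambda$.

For a flat $R$-module $L$ index the factors of $L^{\otimes q}$ by $G$ and let $G$ permute them by translation. The element $(x+y)^{\otimes q}-x^{\otimes q}-y^{\otimes q}$ is a sum of transfers from proper subgroups. Hence $x\mapsto x^{\otimes q}$ induces a natural $R$-linear map
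\begin{equation}
\label{twist}
\Fr^e(L)\otimes_{\mathbb{F}_p}\Lambda\to\mathbb{H}(L^{\otimes q}).
\end{equation}
If $L$ is free, then $L^{\otimes q}$ is a permutation module whose fixed basis vectors are the $q$-th tensor powers of the basis vectors of $L$. So (\ref{twist}) is bijective for free modules, and by Lazard's theorem for flat ones.

Let $L_\bullet$ be the simplicial module that corresponds under the Dold--Kan equivalence to a flat resolution of $M$ of length $d$. Let $T$ be the normalized chain complex of the simplicial $R[G]$-module $i\mapsto L_i^{\otimes q}$. It vanishes above degree $qd$. We examine $\mathbb{H}(T)$ in two ways.

By the Eilenberg--Zilber theorem the underlying complex of $R$-modules represents the $q$-fold derived tensor power of $M$. This power is also represented by the tensor product of $M$ with a complex of flat modules in degrees $0,\ldots ,d(q-1)$. So $T$ has at most $d(q-1)+1$ non-zero homology modules, each annihilated by $\Ann M$. The long exact sequences of the truncations of $T$ show that $(\Ann M)^{d(q-1)+1}$ annihilates $\mathbb{H}(T)$.

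On the other hand, the finite filtration of $T$ by degree gives a spectral sequence from $\mathbb{H}(T_i)$ to $\mathbb{H}(T)$. Normalization commutes with additive functors, so by (\ref{twist}) its second page consists of the modules $\Tor_i^R(M,{}^eR)\otimes\Lambda$. Only $i=0$ contributes, and $\mathbb{H}(T)\cong\Fr^e(M)\otimes_{\mathbb{F}_p}\Lambda$. As $\Lambda\neq 0$, the theorem follows.
\eproof

\proofof{Theorem \ref{main Frobenius}}
The case $q=1$ is trivial. Otherwise apply Theorem \ref{annihilator} to $M=R/I$. The vanishing of $\Tor$ is clear if Frobenius is flat. Over a noetherian ring it holds for every finitely generated module of finite projective dimension, by \cite{PS}, Th\'eor\`eme I.1.7.
\eproof

\begin{corollary}
Let $R$ be a ring of characteristic $p$ with a flat Frobenius, for example a perfect ring. If $\fdim R/I\leq d$, then $\overline{I^{d+1}}\subseteq I$. If $\wdim R\leq d$, then all $f_0,\ldots ,f_d\in R$ satisfy $(f_0\cdots f_d)^{p-1}\in (f_0^p,\ldots ,f_d^p)$.
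\end{corollary}
\proof
For $z\in\overline{I^{d+1}}$ there is an $r$ with $z^q\in I^{(d+1)(q-r)}$ for all $q\geq r$. For large $q$ Theorem \ref{main Frobenius} gives $z^q\in I^{[q]}$, and faithful flatness gives $z\in I$. The second assertion follows from $(d+1)(p-1)\geq d(p-1)+1$.
\eproof

For noetherian regular rings the last relation is proved in \cite{HJKS}, Section 3. Theorem \ref{main Frobenius} also improves the exponent $hn$ of Theorem \ref{main symbolic} when $n$ is a power of $p$.

\begin{corollary}
Let $R$ be a ring of characteristic $p$ that is noetherian or coherent regular. Let $I\lhd R$ be finitely generated of finite projective dimension, and assume $\pdim (R/I)_P\leq h$ for all $P\in\Ass (R/I)$. Then $I^{(hq-h+1)}\subseteq I^{[q]}$ for all $q=p^e$.
\end{corollary}
\proof
Let $u\in I^{(hq-h+1)}$. Theorem \ref{main Frobenius}, applied to the rings $R_P$, shows that the finitely generated ideal $\fc:=(I^{[q]}:u)$ lies in no $P\in\Ass (R/I)$.

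If $R$ is noetherian, then $\Fr^e$ preserves minimal finite free resolutions over the local rings of $R$. By the Auslander--Buchsbaum formula $I$ and $I^{[q]}$ have the same associated primes, so $u\in I^{[q]}$. If $R$ is coherent regular, then $(I:\fc)=I$ by Lemma \ref{associated}, and Lemma \ref{flat} gives $u\in (I^{[q]}:\fc^{[q]})=I^{[q]}$.
\eproof

For radical ideals of a noetherian ring this containment is known and comes from the pigeonhole principle; compare \cite{GMS}. For arbitrary ideals of a noetherian regular ring the argument of \cite{HH3} gives the exponent $hq$.

\end{document}
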